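\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=30truemm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\be}{\mathbf e}
\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}
\newcommand{\bn}{\mathbf n}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\title[Additive energies of PS sequences]{The additive energy of Piatetski-Shapiro sequences for every exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

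\begin{abstract}
For $\alpha>1$, let $\cE_\alpha(N)$ count the solutions of $\fl{n_1^\alpha}+\fl{n_2^\alpha}=\fl{n_3^\alpha}+\fl{n_4^\alpha}$ in positive integers $n_i\le N$. We prove that $\cE_\alpha(N)=2N^2+O_\alpha(N^{2-\kappa})$ for every real $\alpha>2$, where $\kappa=\min\{\alpha-2,1/2\}/75$. Thus the paucity of non-trivial equal sums of two powers, established by Hooley for integral exponents, holds in the best possible range of real exponents. For $1<\alpha<2$, we prove that $\cE_\alpha(N)=C_\alpha N^{4-\alpha}+O(N^{2+\eps})$. As an application, we find the asymptotic number of integers of the form $\fl{m^\alpha}+\fl{n^\beta}$ for all $\alpha,\beta>2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Equal sums of two Piatetski-Shapiro numbers}

For $\alpha>1$ and $N\in\mathbb N$, let $\cE_\alpha(N)$ be the \textit{additive energy} of $(\fl{n^\alpha})_{n\le N}$, that is, the number of solutions of
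\begin{equation}\label{eq:main}
\fl{n_1^\alpha}+\fl{n_2^\alpha}=\fl{n_3^\alpha}+\fl{n_4^\alpha},\qquad 1\le n_1,n_2,n_3,n_4\le N.
\end{equation}
There are $2N^2-N$ \textit{diagonal} solutions, those with $\{n_1,n_2\}=\{n_3,n_4\}$. For $\alpha=2$ they are in the minority, since classically $\cE_2(N)$ is asymptotic to a constant times $N^2\log N$. For integers $\alpha\ge3$ they dominate, by work of Hooley \cite{Hooley1,Hooley2}; see \cite{HB1} for stronger estimates.

For non-integral $\alpha$, the spacing theorem of Robert and Sargos \cite{RS} and a simple lower bound give
\begin{equation}\label{eq:known}
N^2+N^{4-\alpha}\ll\cE_\alpha(N)\ll N^{2+\eps}+N^{4-\alpha+\eps}.
\end{equation}
This spacing estimate has been applied to pair correlations \cite{AEM}, the large sieve \cite{BMS} and thin bases \cite{Tafula}. Garaev and Kueh \cite{GKueh} have $\log N$ in place of $N^\eps$ for $\alpha\le3/2$, and Yoshida \cite{Yoshida1} obtained the exact order $N^{4-\alpha}$ for $\alpha\le4/3$. When $\alpha>2$, the estimate \eqref{eq:known} does not decide whether the diagonal solutions dominate. Our main result is that they always do.

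\begin{theorem}\label{main1}
Let $\alpha>2$ be a real number and $\kappa=\min\{\alpha-2,1/2\}/75$. Then \eqref{eq:main} has $O_\alpha(N^{2-\kappa})$ non-diagonal solutions. In particular,
\[
\cE_\alpha(N)=2N^2+O_\alpha(N^{2-\kappa}).
\]
\end{theorem}

No Diophantine condition is imposed on $\alpha$, and the range $\alpha>2$ cannot be enlarged. We do not claim that $\kappa$ is optimal: one expects $O(N^{4-\alpha+\eps}+N^{1+\eps})$ non-diagonal solutions. The exponents below $2$ are easier to treat.

\begin{theorem}\label{main2}
Let $1<\alpha<2$. Then, for every $\eps>0$,
\[
\cE_\alpha(N)=C_\alpha N^{4-\alpha}+O_{\alpha,\eps}(N^{2+\eps}),\qquad
C_\alpha=\int_{-\infty}^\infty\biggl|\int_0^1e^{2\pi itx^\alpha}\,dx\biggr|^4dt.
\]
\end{theorem}

Together with the classical case $\alpha=2$, these theorems give an asymptotic formula for $\cE_\alpha(N)$ for every $\alpha>1$. We record two consequences of Theorem~\ref{main1}.

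\begin{corollary}\label{cor1}
Let $2<\alpha\le\beta$. As $x\to\infty$, the number of integers up to $x$ of the form $\fl{m^\alpha}+\fl{n^\beta}$ with $m,n\in\mathbb N$ is asymptotic to
\[
\vartheta\,\frac{\Gamma(1+1/\alpha)\Gamma(1+1/\beta)}{\Gamma(1+1/\alpha+1/\beta)}\,x^{1/\alpha+1/\beta},
\]
where $\vartheta=1/2$ if $\alpha=\beta$ and $\vartheta=1$ otherwise.
\end{corollary}

\begin{corollary}\label{cor2}
For every $\alpha>2$,
\[
\bigl(2^{-1/2}-o(1)\bigr)N^{1/2}\le\int_0^1\biggl|\sum_{n\le N}e^{2\pi i\theta\fl{n^\alpha}}\biggr|\,d\theta\le N^{1/2}.
\]
\end{corollary}

\begin{proof}[Proofs of Corollaries~$\ref{cor1}$ and $\ref{cor2}$ assuming Theorem~$\ref{main1}$]
Without the factor $\vartheta$, the expression in Corollary~\ref{cor1} is the asymptotic number of pairs $(m,n)$. The case $\alpha=\beta$ is therefore immediate. Let $\alpha<\beta$, $M=(x+1)^{1/\alpha}$ and $N=(x+1)^{1/\beta}$. For $h\ge1$, let $r_1(h)$ and $r_2(h)$ count the representations of $h$ as a difference of two terms of $(\fl{m^\alpha})_{m\le M}$ and of $(\fl{n^\beta})_{n\le N}$, respectively. The number of coincidences between distinct pairs is at most
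\begin{align*}
\sum_hr_1(h)r_2(h)&\le\sum_hr_2(h)+\Bigl(\sum_hr_1(h)(r_1(h)-1)\Bigr)^{1/2}\Bigl(\sum_hr_2(h)^2\Bigr)^{1/2}\\
&\ll N^2+M^{1-\kappa/2}N=o(MN).
\end{align*}
This proves Corollary~\ref{cor1}. If $T$ denotes the sum in Corollary~\ref{cor2}, then H\"older's inequality gives $\|T\|_2^3/\|T\|_4^2\le\|T\|_1\le\|T\|_2$, where $\|T\|_2^2=N$ and $\|T\|_4^4=\cE_\alpha(N)$.
\end{proof}

\subsection{Related work and the method}

Pointwise formulas for the number of representations of an integer as a difference or a sum of two Piatetski-Shapiro numbers were found by Yoshida \cite{Yoshida1,Yoshida2} in subintervals of $(1,2)$. We neither use nor extend them.

A solution of \eqref{eq:main} of size $N$ gives a rational point within $O(N^{-\alpha})$ of the projective surface $x_1^\alpha+x_2^\alpha=x_3^\alpha+x_4^\alpha$. The Fourier-analytic counts of Robert and Sargos \cite{RS} and of Huang \cite{Huang} stop improving at distance $N^{-2}$. To go further, we must use the fact that the surface is not a quadric, and we must discard the lines on it.

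We divide the solutions into isolated and crowded ones. For the isolated ones, Minkowski's theorem supplies an integral quadratic form vanishing at all solutions in a small disc. We enlarge the disc until this form stops being small on the surface. The solutions are then confined to a thin part of the enlarged disc. A crowded solution, on the other hand, supplies a short lattice vector, which generates many rational points at distance $O(N^{-2})$. The number of those points is controlled by \cite{RS}.

Auxiliary polynomials of this kind come from the method of Bombieri and Pila \cite{BP}. Their use for points \textit{near} a variety appears in the work of Heath-Brown \cite{HB2} and Marmon \cite{Marmon}, which is the closest precedent for our first step; see also Huxley \cite{Huxley}. The enlargement and covering argument is modelled on that of Kleinbock and Margulis \cite{KM}. The rectangles along null directions used in the second step are those of the decoupling theorem of Guth, Maldague and Oh \cite{GMO}. Apart from textbook results, the only theorem that we quote is that of \cite{RS}.

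\section{More general statements}

\subsection{A Diophantine inequality}

Put
\[
G(a,b,c,d)=a^\alpha+d^\alpha-b^\alpha-c^\alpha .
\]

\begin{theorem}\label{main1'}
Let $\alpha>2$, and let $\kappa$ be as in Theorem~$\ref{main1}$. The number of integer solutions of
\begin{equation}\label{eq:ineq}
|G(a,b,c,d)|\le2,\qquad a>b\ge c>d\ge1,
\end{equation}
with $a\le N$ is $O_\alpha(N^{2-\kappa})$.
\end{theorem}

Since $\fl{n^\alpha}$ is strictly increasing, the two sides of a non-diagonal solution of \eqref{eq:main} have no common term. Such a solution is thus a rearrangement of a solution of \eqref{eq:ineq}. Hence Theorem~\ref{main1'} implies Theorem~\ref{main1}.

\medskip
\textbf{Notation.} We write $e(x)=e^{2\pi ix}$. Implied constants may depend on $\alpha$ and on $\eps$, an arbitrarily small positive number that may change between lines. They never depend on the parameters $\nu,r,\Lambda,P,J$ introduced below. We denote by $|D^kF|$ the norm of the $k$-th derivative of $F$, and by $\partial_\be$ differentiation in the direction $\be$.

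\subsection{Statements used to prove Theorem~$\ref{main1'}$}\label{sec:model}

Fix $\alpha>2$. We describe the surface $G=0$ by a compact family of local models. Define the analytic function $H$ by $(1+t)^\alpha=1+\alpha t+t^2H(t)$. For $(\nu,r)\in[0,1]^2$, write $y=ru-v$ and
\begin{equation}\label{eq:Phi}
\Phi(u,v,z)=\alpha z-u^2H(u)+v^2H(rv)+\nu(y+rz)^2H\bigl(\nu r(y+rz)\bigr).
\end{equation}
Then
\begin{equation}\label{eq:Phi2}
\nu r^2\Phi=(1+\nu ry+\nu r^2z)^\alpha+\nu(1+rv)^\alpha-\nu r^2(1+u)^\alpha-(1+\nu-\nu r^2).
\end{equation}
We have $\Phi(0)=0$ and $\partial_z\Phi(0)=\alpha$. By the implicit function theorem and compactness, there is a small $c_0=c_0(\alpha)>0$ such that
\begin{equation}\label{eq:unit}
\Phi(u,v,z)=\omega(u,v,z)\bigl(z-f(u,v)\bigr),\qquad\omega\asymp1,
\end{equation}
for $|(u,v)|,|z|\le c_0$. Here $f$ and $\omega$ are analytic in all variables, including $\nu$ and $r$, so their derivatives of each order are uniformly bounded. We take $c_0$ small enough for the lemmas of Section~\ref{sec:prelim} as well.

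For $\bx=(X,U,V,Z)\in\mathbb R^4$, put $X(\bx)=X$ and, if $X>0$,
\[
p(\bx)=(U/X,V/X),\qquad g(\bx)=Z/X-f(p(\bx)).
\]
Let $\cD$ be the region $|X-1|\le1/2$, $|p(\bx)|\le c_0$, $|Z/X|\le c_0$.

In the next two propositions, $\nu,r\in(0,1]$, and $\Lambda\subset\mathbb R^4$ is any lattice of covolume $P^{-4}$. We put $\delta=P^{-2}$. The number $J$ is sufficiently large in terms of $\alpha$, and $J^{70}\le P$. Finally, $\cS$ is a set of primitive vectors $\bx\in\Lambda$ with
\begin{equation}\label{eq:S}
|X(\bx)-1|\le1/4,\qquad|p(\bx)|\le c_0/2,\qquad|g(\bx)|\le J^{-70}\delta.
\end{equation}
We call $\bx\in\cS$ \textit{crowded} if some other $\bx'\in\cS$ satisfies
\begin{equation}\label{eq:crowded}
|X(\bx')-X(\bx)|\le J^{-1},\qquad|p(\bx')-p(\bx)|\le(JP)^{-1},
\end{equation}
and \textit{isolated} otherwise.

\begin{proposition}\label{isolated}
The set $\cS$ has $O(P^2/J)$ isolated elements.
\end{proposition}

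\begin{proposition}\label{crowded}
Suppose that, for all $\bx\in\cS$ and all unit vectors $\be\in\mathbb R^2$,
\begin{equation}\label{eq:noline}
|\partial_\be^2f(p(\bx))|+|\partial_\be^3f(p(\bx))|\ge J\delta .
\end{equation}
Then $\cS$ has $O(J^{-1}\cN\log P)$ crowded elements, where
\[
\cN=\#\{\by\in\Lambda\cap\cD:|g(\by)|\le\delta\}.
\]
\end{proposition}

The following lemma bounds $\cN$ and disposes of very unbalanced solutions.

\begin{lemma}\label{counts}
Let $\alpha>2$, $N\ge2$ and $1/2\le N_2\le N_1\le N$. Put
\begin{equation}\label{eq:param}
\xi=(N_1/N)^\alpha,\qquad\eta=(N_2/N)^\alpha,\qquad Y=(N^2N_1N_2)^{1/4},
\end{equation}
and suppose that $\xi\gg1/N$. Consider the quadruples of positive integers with $a,b\asymp N$, $c\asymp N_1$ and $d\asymp N_2$.
\begin{enumerate}
\item[(i)] The number of those with $G\ll1$ is $O(N^\eps Y^2)$.
\item[(ii)] If $\eta\le N^{-9/8}$, then the number of those with $G\ll1$ is $O(N^{15/8+\eps})$.
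\item[(iii)] If $\eta\ge N^{-9/8}$, then the number of those with $G\ll N^{\alpha-2}$ is $O(N^{2+\eps})$.
\end{enumerate}
\end{lemma}

Lemma~\ref{counts} is proved in Section~\ref{sec:exp} and the propositions in Section~\ref{sec:props}. We combine them in Section~\ref{sec:main1}. Section~\ref{sec:main2} contains the proof of Theorem~\ref{main2}.

\section{Mean values of exponential sums}\label{sec:exp}

We use two standard consequences of the positivity of the Fej\'er kernel. Let $S_i(t)=\sum_nw_i(n)e(t\lambda_i(n))$ be finite sums with $w_i\ge0$. For $\Delta>0$ and any fixed choice of signs,
\begin{equation}\label{eq:Fejer}
\sum_{|\lambda_1(n_1)\pm\dots\pm\lambda_k(n_k)|\le\Delta}\ \prod_{i=1}^kw_i(n_i)\ll\Delta\int_{|t|\le1/\Delta}\prod_{i=1}^k|S_i(t)|\,dt.
\end{equation}
Conversely, if $|a_n|\le1$, then the mean of $|\sum_na_ne(t\lambda_n)|^4$ over $|t|\le1/\Delta$ is at most a constant times the number of solutions of $|\lambda_{n_1}+\lambda_{n_2}-\lambda_{n_3}-\lambda_{n_4}|\le\Delta$.

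\begin{lemma}[Robert--Sargos {\cite[Theorem~2]{RS}}]\label{RS}
Fix a real number $\gamma\ne0,1$. For integers $M\ge2$ and all $\Delta>0$, the inequality $|m_1^\gamma+m_2^\gamma-m_3^\gamma-m_4^\gamma|\le\Delta M^\gamma$ has $O_{\gamma,\eps}(M^{2+\eps}+\Delta M^{4+\eps})$ integer solutions with $M<m_i\le2M$.
\end{lemma}

Consequently, for $M\gg1$, $W>0$ and $|a_m|\le1$,
\begin{equation}\label{eq:RS}
\frac1W\int_{|t|\le W}\biggl|\sum_{m\asymp M}a_me\bigl(t(m/M)^\gamma\bigr)\biggr|^4dt\ll M^\eps\Bigl(M^2+\frac{M^4}W\Bigr).
\end{equation}

\begin{lemma}\label{mean}
Let $\alpha>1$, $M\ge1/2$ and $\tau>0$, and let $I\subset(M,2M]$ be an interval. Then
\[
\biggl(\frac1\tau\int_\tau^{2\tau}\biggl|\sum_{n\in I}e(tn^\alpha)\biggr|^4dt\biggr)^{1/4}\ll M^{1/2+\eps}+\frac M{1+\tau M^\alpha}.
\]
\end{lemma}

\begin{proof}
Put $W=\tau M^\alpha$. If $W/M$ is sufficiently small, the result follows from the Kusmin--Landau inequality \cite[Theorem~2.1]{GK} and the trivial bound. If $W\ge M^2$, it follows from \eqref{eq:RS}.

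Suppose that $M\ll W<M^2$, and put $L=W/M$ and $\gamma=\alpha/(\alpha-1)$. The $B$-process \cite[Lemma~3.6]{GK} has error term $O(\log(L+2)+MW^{-1/2})=O(M^{1/2})$ here. After partial summation, it gives
\[
\sum_{n\in I}e(tn^\alpha)\ll MW^{-1/2}\max_{I'}\biggl|\sum_{m\in I'}e\bigl(t'(m/L)^\gamma\bigr)\biggr|+M^{1/2}.
\]
The maximum is over subintervals of a fixed range $m\asymp L$, and $t'$ is a constant multiple of $t^{-1/(\alpha-1)}L^\gamma$. Thus $t'\asymp W$ and $|dt'/dt|\asymp W/\tau$. The maximum is
\[
\ll\int_{-1/2}^{1/2}\biggl|\sum_{m\asymp L}e\bigl(\theta m+t'(m/L)^\gamma\bigr)\biggr|\min\{L,|\theta|^{-1}\}\,d\theta.
\]
Since $L^2\le W$, Minkowski's inequality and \eqref{eq:RS} show that its $L^4$ mean is $O(L^{1/2+\eps})$. Finally, $MW^{-1/2}L^{1/2}=M^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{counts}$]
Part (i) follows from \eqref{eq:Fejer}, H\"older's inequality and \eqref{eq:RS} with $W\asymp M^\alpha$, because $\alpha>2$.

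For the other parts, put $B(W,\lambda)=N^{1/2}+N/(1+\lambda W)$. By Lemma~\ref{mean}, a sum of $e(tn^\alpha)$ over $n\asymp\lambda^{1/\alpha}N$, where $\lambda\le1$, has $L^4$ mean $O(N^\eps B(W,\lambda))$ on $|t|\asymp WN^{-\alpha}$. Since $\xi\gg1/N$, we have, for $W\ge1$,
\begin{equation}\label{eq:B}
\begin{split}
WB(W,1)^2B(W,\xi)&\ll(WN+N^2/W)\bigl(N^{1/2}+\min\{N,N^2/W\}\bigr)\\
&\ll N^3+WN^{3/2}.
\end{split}
\end{equation}

In (ii), the triple $(a,b,c)$ determines $d$ up to $O(1)$ choices, and $a^\alpha-b^\alpha-c^\alpha\ll N^{\alpha-9/8}$. Apply \eqref{eq:Fejer} to these triples. Estimate the range $|t|\le N^{-\alpha}$ trivially, and use H\"older's inequality and \eqref{eq:B} on each remaining dyadic range. The resulting bound is $O(N^{3-9/8+\eps})$.

In (iii), the same argument with four variables gives the bound
\[
N^2+N^{-2+\eps}\max_{1\le W\ll N^2}(N^3+WN^{3/2})B(W,\eta).
\]
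This is $O(N^{2+\eps})$, since $B(W,\eta)\le N^{1/2}+\min\{N,N^{17/8}/W\}$.
\end{proof}

\section{Local geometry and preliminary lemmas}\label{sec:prelim}

Let $f_k$ be the homogeneous part of degree $k$ of the Taylor series of $f$ at $0$. From \eqref{eq:Phi}, we find that $f_0=f_1=0$ and
\[
f_2=\frac{\alpha-1}2Q,\qquad f_3=\frac{(\alpha-1)(\alpha-2)}6K-(\alpha-1)\nu ryf_2,
\]
where $Q=u^2-v^2-\nu y^2$ and $K=u^3-rv^3-\nu^2ry^3$. The determinant of $Q$ is $-(1+\nu-\nu r^2)\le-1$. Thus, for $|p|\le c_0$, the Hessian of $f$ at $p$ has eigenvalues of opposite signs and of absolute value $\asymp1$. Using $y=ru-v$, we also obtain the identity
\begin{equation}\label{eq:K}
K=(u+rv+\nu ry)Q-(1+\nu-\nu r^2)uvy.
\end{equation}

Our first lemma says that no quadric has contact of order five with the surface.

\begin{lemma}\label{quadric}
Let $q(u,v,z)$ be a real polynomial of degree at most $2$, let $\|q\|$ be the largest absolute value of its coefficients, and put $F(p)=q(p,f(p))$. Then $\sum_{k=0}^4|D^kF(p)|\gg\|q\|$ for $|p|\le c_0$.
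\end{lemma}

\begin{proof}
Since $c_0$ is small and $[0,1]^2$ is compact, it suffices to show that $q=0$ if the Taylor series of $F$ at $0$ vanishes through degree $4$. Write
\[
q=q_0(u,v)+\bigl(\lambda+\ell(u,v)\bigr)z+\mu z^2,
\]
where $\ell$ is a linear form. The cubic terms give $\lambda f_3+\ell f_2=0$.

Suppose that $\lambda\ne0$. Then $Q$ divides $uvy$, by \eqref{eq:K}. Since $Q(0,v)=-(1+\nu)v^2$, the form $Q$ must be a multiple of $vy$. As $Q(u,0)=(1-\nu r^2)u^2$, this forces $\nu=r=1$. In the coordinates $(v,y)$, equation \eqref{eq:Phi2} now reads
\[
(1+y+f)^\alpha=(1+v+y)^\alpha-(1+v)^\alpha+1.
\]
On the line $y=0$, we therefore have $f=0$ and $\partial_yf=\sum_{k\ge1}\beta_kv^k$, where $\beta_k=\binom{\alpha-1}k$. Write $\ell=\ell_1v$ on this line. The coefficients of $v^2y$ and $v^3y$ in $F$ give
\[
\lambda\beta_2+\ell_1\beta_1=\lambda\beta_3+\ell_1\beta_2=0.
\]
This is impossible, because $\beta_2^2-\beta_1\beta_3=\alpha(\alpha-1)^2(\alpha-2)/12\ne0$.

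Hence $\lambda=0$ and $\ell=0$. The quartic terms then give $\mu=0$, and so $q_0=0$.
\end{proof}

The next two lemmas concern contact with lines.

\begin{lemma}\label{line1}
For every unit vector $\be$, we have $|\partial_\be^2f(0)|+|\partial_\be^3f(0)|\gg1-r^2$.
\end{lemma}

\begin{proof}
Let $\be=(u,v)$. By \eqref{eq:K}, the left-hand side is $\gg|Q|+|uvy|$. We may assume that $|Q|$ is at most a small multiple of $1-r^2$. From $u^2=Q+v^2+\nu y^2$ and $u^2+v^2=1$, we get $|u|\gg1$ and $\max\{|v|,|y|\}\gg1$. Moreover,
\[
Q=(1-\nu r^2)u^2+O(|v|)=(1-r^2)u^2+O(|y|).
\]
Hence $\min\{|v|,|y|\}\gg1-r^2$, and the lemma follows.
\end{proof}

We shall use the following elementary sublevel estimate. If $k\ge1$ and $|\psi^{(k)}|\ge M$ on an interval, then the part of the interval where $|\psi|\le\lambda$ consists of $O_k(1)$ intervals of length $O_k((\lambda/M)^{1/k})$.

\begin{lemma}\label{line2}
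Let $\nu,r>0$ and $|\bn|\ll1$. Suppose that $\bx+s\bn\in\cD$ for all $s$ in an interval $I\ni0$ of length $O(1)$. Put $\psi(s)=g(\bx+s\bn)$ and $M(s)=\sum_{k=0}^3|\psi^{(k)}(s)|$. Then $M(s)\asymp M(0)$ on $I$. If $0<\lambda\le M(0)$, then $\{s\in I:|\psi(s)|\le\lambda\}$ is covered by $O(1)$ intervals of length $O((\lambda/M(0))^{1/3})$.
\end{lemma}

\begin{proof}
By \eqref{eq:Phi2}, we can write $X^\alpha\Phi(U/X,V/X,Z/X)=\sum_{i=1}^4w_iL_i^\alpha$, where the $w_i$ are real numbers and the linear forms $L_i$ have bounded coefficients and are $\asymp1$ on $\cD$. Let $\Psi(s)$ be the value of this function at $\bx+s\bn$. Then
\[
\Psi^{(k)}(s)=k!\binom\alpha k\sum_{i=1}^4w_iL_i(\bx+s\bn)^\alpha t_i^k,\qquad t_i=\frac{L_i(\bn)}{L_i(\bx+s\bn)}\ll1.
\]
The $t_i$ are the roots of a monic quartic with bounded coefficients, and $\binom\alpha k\ne0$ for $k\le3$. Hence $|\Psi^{(4)}|\ll\sum_{k=0}^3|\Psi^{(k)}|$, whatever the sizes of the $w_i$. By \eqref{eq:unit} and Leibniz's rule, $|\psi^{(4)}(s)|\ll M(s)$. Gronwall's inequality gives the first assertion.

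It follows that $I$ splits into $O(1)$ intervals, on each of which $|\psi^{(k)}|\gg M(0)$ for a single $k\in\{0,1,2,3\}$. The sublevel estimate gives the second assertion.
\end{proof}

We also need a sublevel estimate in two variables.

\begin{lemma}\label{cover}
Let $F$ be a function on the disc $|p|\le4$ with $\|F\|_{C^5}\ll1$ and $\sum_{k=0}^4|D^kF(p)|\gg1$ at every point. For $\lambda>0$ and $0<\sigma\le1$, the set $\{|p|\le3:|F(p)|\le\lambda\}$ is covered by $O(\lambda^{1/4}\sigma^{-2}+\sigma^{-1})$ sets of diameter at most $\sigma$.
\end{lemma}

\begin{proof}
We may assume that $\lambda$ and $\sigma$ are small. It suffices to work in a disc of small fixed radius centred at a point of the set. At the centre, $|\partial_\be^kF|\gg1$ for some unit vector $\be$ and some $1\le k\le4$. Choose $\be'$ at a small fixed angle from $\be$. Then all the derivatives $\partial_\be^i\partial_{\be'}^{k-i}F$ are $\gg1$ in absolute value on the doubled disc.

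Tile the plane by parallelograms with sides of length $\sigma/2$ parallel to $\be$ and $\be'$. On each of the $O(1/\sigma)$ relevant grid lines, the set $|F|\le\lambda$ meets $O(1+\lambda^{1/k}/\sigma)$ edges. A tile that meets this set only in its interior contains a local extremum of $F$, and hence a zero of $\partial_\be F$. There are no such tiles if $k=1$. If $k>1$, we count them by repeating the argument with $(\partial_\be F,k-1,0)$ in place of $(F,k,\lambda)$.
\end{proof}

\section{Proofs of Propositions~$\ref{isolated}$ and $\ref{crowded}$}\label{sec:props}

For $|p|\le c_0/2$, let $T_p(p')=f(p)+\nabla f(p)\cdot(p'-p)$. For $\bn=(X,U,V,Z)$, put
\[
\varpi_p(\bn)=(U,V)-Xp,\qquad\zeta_p(\bn)=Z-Xf(p)-\nabla f(p)\cdot\varpi_p(\bn).
\]
The linear map $\bn\mapsto(X,\varpi_p,\zeta_p)$ has determinant $1$. For $\by\in\cD$, we have
\begin{equation}\label{eq:frame}
p(\by)=p+\frac{\varpi_p(\by)}{X(\by)},\qquad g(\by)=\frac{\zeta_p(\by)}{X(\by)}-(f-T_p)(p(\by)).
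\end{equation}

\begin{proof}[Proof of Proposition~$\ref{isolated}$]
Let $c_1$ and $\rho_0\le c_0/8$ be small positive constants, and put $L=J^3$. Fix $p_0\in p(\cS)$, and abbreviate $\varpi=\varpi_{p_0}$ and $\zeta=\zeta_{p_0}$. Let $Q_0$ be the quadratic part of the Taylor series of $f$ at $p_0$.

\textbf{Step 1.} We construct a quadratic form that is integral on $\Lambda$ and small on the surface near $p_0$. In the coordinates $(X,\tilde\varpi,\tilde\zeta)=(X,P\varpi,P^2\zeta)$, the lattice $\Lambda$ has covolume $1$. The quadratic forms with integer coefficients in a basis of $\Lambda$ therefore make up a lattice of covolume $1$ in the ten-dimensional space of coefficients. Every quadratic form can be written uniquely as
\[
q=\lambda\bigl(X\tilde\zeta-Q_0(\tilde\varpi)\bigr)+q_0X^2+Xq_1(\tilde\varpi)+q_2(\tilde\varpi)+\tilde\zeta q_3(\tilde\varpi)+q_4\tilde\zeta^2,
\]
where $\lambda,q_0,q_4$ are scalars, $q_1,q_3$ are linear forms and $q_2$ is a quadratic form. This change of coefficients preserves volume.

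Let $\theta>0$ be a small constant. By Minkowski's theorem, there is $q\ne0$ with $q(\Lambda)\subset\mathbb Z$ such that the coefficients of each $q_k$ are at most $\theta L^{-k}$ in absolute value, and
\[
|\lambda|\le\theta^{-9}L^{18}.
\]
Here $18=2\cdot1+3\cdot2+2\cdot3+4$. Put
\[
F(p)=q(1,p,f(p)),\qquad m(\rho)=\sum_{k=0}^4\rho^k|D^kF(p_0)|.
\]
At the point $(1,p,f(p))$, we have $\varpi=p-p_0$ and $\zeta=Q_0(\varpi)+O(|\varpi|^3)$. Hence
\[
m(L/P)\ll\theta+|\lambda|L^3/P\ll\theta+\theta^{-9}J^{-7}.
\]
We fix $\theta$ in terms of $c_1$ so that $m(L/P)\le c_1$ for large $J$.

\textbf{Step 2.} We enlarge the disc. Let $\rho$ be the largest number in $[L/P,\rho_0]$ with $m(\rho)\le c_1$, and put $m=m(\rho)$. Either $m=c_1$ or $\rho=\rho_0$. Regard $q(1,u,v,z)$ as a polynomial in $(u,v,z)$. Lemma~\ref{quadric} gives $m>0$ and
\begin{equation}\label{eq:q}
|D^5F|\ll\|q\|\ll m\rho^{-4}.
\end{equation}
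Thus, on $|p|\le4$, the function $\tilde F(p)=F(p_0+\rho p)/m$ is within $O(\rho)$ in $C^5$ of its Taylor polynomial of degree $4$ at $0$, whose coefficient norm is $\asymp1$. The implied constants here do not depend on $\rho_0$, $c_1$ or $\theta$. If $\rho_0$ is small enough, $\tilde F$ therefore satisfies the hypotheses of Lemma~\ref{cover}. If $c_1$ is small enough, then also
\begin{equation}\label{eq:small}
|F(p)|\le1/4\qquad(|p-p_0|\le3\rho).
\end{equation}

\textbf{Step 3.} We claim that
\begin{equation}\label{eq:dz}
\partial_zq(1,p,z)\ll mL^{18}P^2\qquad(|p-p_0|\le3\rho,\ |z-f(p)|\le\delta).
\end{equation}
If $\rho=\rho_0$, this follows from \eqref{eq:q}. Otherwise $m=c_1$. Write
\[
q(1,p,z)=\bigl(\lambda P^2+\ell(\varpi)\bigr)\zeta+\mu\zeta^2+q_*(\varpi),
\]
where $\ell$ is a linear form and $\deg q_*\le2$. The cubic and quartic Taylor coefficients of $F$ at $p_0$ are $O(\rho^{-3})$ and $O(\rho^{-4})$. Since $\|Q_0\|\asymp1$, they give in turn
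\[
\|\ell\|\ll|\lambda|P^2+\rho^{-3},\qquad|\mu|\ll|\lambda|P^2+\rho^{-4}.
\]
In the region of \eqref{eq:dz}, we have $\varpi\ll\rho$ and $\zeta\ll\rho^2$. So $\partial_zq\ll|\lambda|P^2+\rho^{-2}\ll L^{18}P^2$, as claimed.

\textbf{Step 4.} Let $\bx\in\cS$ with $|p(\bx)-p_0|\le3\rho$. By \eqref{eq:S} and \eqref{eq:dz},
\[
q(\bx)/X(\bx)^2=F(p(\bx))+O(mJ^{-16}).
\]
By \eqref{eq:small}, the integer $q(\bx)$ has absolute value less than $1$. It is therefore zero, and $F(p(\bx))\ll mJ^{-16}$.

Apply Lemma~\ref{cover} to $\tilde F$ with $\sigma=(JP\rho)^{-1}\le J^{-4}$. The points $p(\bx)$ under consideration are covered by $O(J^{-2}P^2\rho^2)$ sets of diameter at most $(JP)^{-1}$. Each of these sets accounts for $O(J)$ isolated elements, since their first coordinates are $J^{-1}$-separated. Hence there are $O(P^2\rho^2/J)$ isolated elements with $|p(\bx)-p_0|\le3\rho$.

We have now attached a disc of radius $\rho(p_0)$ to each point of the finite set $p(\cS)$. By Vitali's covering lemma, some disjoint subfamily covers $p(\cS)$ after its radii are tripled. This subfamily satisfies $\sum\rho^2\ll1$, and summing over it proves the proposition.
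\end{proof}

\begin{proof}[Proof of Proposition~$\ref{crowded}$]
\textbf{Step 1.} We attach a rectangle and a norm to each crowded $\bx$. Choose $\bx'$ as in \eqref{eq:crowded}. Put $p=p(\bx)$, and choose a unit vector $\be$ with $p(\bx')-p\in\mathbb R\be$. Let $w$ be the largest number in $2^{\mathbb Z}$ such that $w^k|\partial_\be^kf(p)|\le\delta$ for $k=2,3$. By \eqref{eq:noline} and the boundedness of the derivatives of $f$,
\begin{equation}\label{eq:w}
P^{-1}\ll w\ll J^{-1/3},\qquad\max_{k=2,3}w^k|\partial_\be^kf(p)|\asymp\delta.
\end{equation}
Put $w'=\delta/w\ll w$ and
\[
R(\bx)=\{p+s\be+t\be^\perp:|s|\le w,\ |t|\le w'\}.
\]
Lemma~\ref{line2}, applied to the tangent line to the graph of $f$ above $p$ in the direction $\be$, gives $\partial_\be^3f(p+s\be)\ll\delta/w^3$ for $s\ll w$. Moving a distance $O(w')$ off this line changes $\partial_\be^2f$ by $O(w')=O(\delta/w^2)$. Consequently, on any fixed dilate of $R(\bx)$ about its centre,
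\begin{equation}\label{eq:flat}
\partial_\be^2f\ll\delta/w^2=w'/w,\qquad f-T_p\ll\delta.
\end{equation}
The second estimate follows from the first by Taylor's theorem, since $w'^2\ll ww'=\delta$.

Define a norm on $\mathbb R^4$ by
\[
\|\bn\|_\bx=\max\Bigl\{|X(\bn)|,\ \frac{|\varpi_p(\bn)\cdot\be|}w,\ \frac{|\varpi_p(\bn)\cdot\be^\perp|}{w'},\ \frac{|\zeta_p(\bn)|}\delta\Bigr\}.
\]
Note that $|\bn|\ll\|\bn\|_\bx$ and $\|\bx\|_\bx\asymp1$. By \eqref{eq:frame} and the same use of Taylor's theorem, there is a small constant $c_2>0$ such that
\begin{equation}\label{eq:near}
\|\by-\bx\|_\bx\le c_2\quad\Longrightarrow\quad\by\in\cD,\quad p(\by)\in R(\bx),\quad|g(\by)|\le\delta.
\end{equation}

\textbf{Step 2.} We show that $g$ varies appreciably along the span of the short lattice vectors. Let $E$ be any subspace of $\mathbb R^4$ containing all $\bk\in\Lambda$ with $\|\bk\|_\bx\le A/J$, where $A$ is a large constant. We claim that some $\bn\in E$ with $\|\bn\|_\bx=1$ satisfies
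\begin{equation}\label{eq:vary}
\max_{1\le k\le3}|\partial_\bn^kg(\bx)|\gg J^{-3}\delta.
\end{equation}

Put $\bh=\bx'-\bx$. By \eqref{eq:S}, \eqref{eq:crowded} and \eqref{eq:frame}, the vector $\varpi_p(\bh)$ is a multiple of $\be$ of length $O((JP)^{-1})$, and $\zeta_p(\bh)\ll J^{-2}\delta$. Thus $\|\bh\|_\bx\ll1/J$. Distinct primitive vectors with positive first coordinates are not proportional, so $\bx$ and $\bh$ span a plane.

Choose $\bn_0$ in this plane with $X(\bn_0)=0$ and $\|\bn_0\|_\bx=1$. Then $\varpi_p(\bn_0)=t\be$ for some $t$, and either $|t|=w$ or $|\zeta_p(\bn_0)|=\delta$. With $X=X(\bx)$, we have
\[
g(\bx+s\bn_0)=g(\bx)+s\zeta_p(\bn_0)/X-(f-T_p)(p+st\be/X).
\]
By \eqref{eq:w}, it follows that $\max_{1\le k\le3}|\partial_{\bn_0}^kg(\bx)|\gg\delta$.

Now write $\bh/\|\bh\|_\bx=\lambda\bx+\theta\bn_0$, where $\lambda,\theta\ll1$. If $|\theta|\ge1/J$, take $\bn=\bh/\|\bh\|_\bx$. Since $g$ is homogeneous of degree $0$,
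\[
g(\bx+s\bn)=g\Bigl(\bx+\frac{\theta s}{1+\lambda s}\bn_0\Bigr).
\]
The map $s\mapsto s/(1+\lambda s)$ and its inverse have bounded derivatives at $0$ up to order $3$, so \eqref{eq:vary} follows. If $|\theta|<1/J$, then $|\lambda|\asymp1$. In our norm, $\bx$ is then within $O(1/J)$ of $\mathbb R\bh$, and hence of $\mathbb Z\bh$. So $E$ contains both $\bh$ and $\bx$, and we can take $\bn=\bn_0$.

\textbf{Step 3.} There are $O(\log P)$ possible values of $w$. Fix one, and consider only crowded elements with this value. Put $L(\bx)=\#\{\bk\in\Lambda:\|\bk\|_\bx\le c_2\}$. The number of these elements is
\[
\sum_{\by\in\Lambda}\ \sum_{\bx:\,\|\by-\bx\|_\bx\le c_2}\frac1{L(\bx)}.
\]
By \eqref{eq:near}, at most $\cN$ vectors $\by$ contribute. It remains to prove that each inner sum is $O(1/J)$.

Fix $\by$. For each $\bx$ in the inner sum, \eqref{eq:flat} gives $\partial_\be^2f(p(\by))\ll w'/w$. Thus the line $\mathbb R\be$ makes an angle $O(w'/w)$ with one of the two null lines of the Hessian of $f$ at $p(\by)$. Divide the $\bx$ into two classes accordingly. Let $\cC$ be a non-empty class, fix $\bx_0\in\cC$, and write $p_0=p(\bx_0)$ and $\|\cdot\|=\|\cdot\|_{\bx_0}$.

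For $\bx\in\cC$, each of $R(\bx)$ and $R(\bx_0)$ lies in a fixed dilate of the other. By \eqref{eq:flat}, the affine function $\ell=T_{p_0}-T_p$ is $O(\delta)$ on both. The identities
\begin{align*}
\varpi_p(\bn)-\varpi_{p_0}(\bn)&=X(\bn)(p_0-p),\\
\zeta_p(\bn)-\zeta_{p_0}(\bn)&=X(\bn)\ell(p_0)+\nabla\ell\cdot\varpi_{p_0}(\bn)
\end{align*}
give $\|\cdot\|_\bx\ll\|\cdot\|$, and the reverse inequality holds by symmetry.

Any ball of radius $O(1)$ for $\|\cdot\|$ contains $O(L(\bx_0))$ points of $\Lambda$, as one sees by covering it with $O(1)$ balls of radius $c_2/2$ and taking differences. The same is true with $\bx$ in place of $\bx_0$. Hence $L(\bx)\asymp L(\bx_0)$ on $\cC$, and it suffices to prove that
\begin{equation}\label{eq:class}
\#\cC\ll L(\bx_0)/J.
\end{equation}

\textbf{Step 4.} Let $E$ be the span of all $\bk\in\Lambda$ with $\|\bk\|\le A'/J$, where the constant $A'$ is so large that Step~2 applies to every $\bx\in\cC$. Every point of $E$ is within $O(1/J)$ of $\Lambda\cap E$. Take a basis $\bn_1,\dots,\bn_l$ of $E$ with $\|\sum s_i\bn_i\|\asymp\max|s_i|$, and approximate a large fixed multiple of each $\bn_i/J$ by a vector $\bk_i\in\Lambda\cap E$. Then
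\[
\Bigl\|\sum s_iJ\bk_i\Bigr\|\asymp\max|s_i|.
\]
Let $\cH$ consist of the non-zero vectors $\sum m_i\bk_i$ with $m_i\in\{0,1,2,3\}$. By interpolation, a form of degree $1$, $2$ or $3$ is bounded on the unit ball of $E$ by a constant times its largest absolute value on $J\cH$. By \eqref{eq:vary}, we can therefore assign to each $\bx\in\cC$ a vector $\bk\in\cH$ with
\[
\max_{1\le k\le3}|\partial_{J\bk}^kg(\bx)|\gg J^{-3}\delta.
\]

For a small constant $c_3>0$, the segment $\bx+sJ\bk$, $|s|\le c_3$, lies in $\cD$. By Lemma~\ref{line2}, the values of $s$ for which $|g|\le J^{-70}\delta$ on this segment are covered by $O(1)$ intervals of length at most $1/J$. Thus $\bx+j\bk\in\cS$ for only $O(1)$ integers $j$ with $|j|\le c_3J$.

It follows that the progressions $\{\bx+j\bk:0\le j\le c_3J\}$, taken over the $\bx\in\cC$ assigned to a given $\bk$, have bounded overlap. Each has $\gg J$ elements, and all of them lie in a ball of radius $O(1)$ about $\by$. Since $\#\cH\le4^4$, this proves \eqref{eq:class}.
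\end{proof}

\section{Proof of Theorem~$\ref{main1'}$}\label{sec:main1}

\begin{proof}[Proof of Theorem~$\ref{main1'}$]
Fix $\kappa'$ with
\[
\kappa<\kappa'<\frac1{70}\cdot\frac{15}{16}\min\{\alpha-2,1/2\}.
\]

\textbf{Step 1.} Let $N_2\le N_1\le N$ belong to $\{1/2,1,2,4,\dots\}$, with $N$ large. We shall show that \eqref{eq:ineq} has $O(N^{2-\kappa'+\eps})$ primitive solutions with
\begin{equation}\label{eq:box}
N<a\le2N,\qquad N_1<c\le2N_1,\qquad N_2<d\le2N_2.
\end{equation}
This suffices. Indeed, summing over dyadic ranges gives $O(N^{2-\kappa})$ primitive solutions with $a\le N$. Every solution is a multiple of a primitive solution, and $\sum_{k\ge1}(N/k)^{2-\kappa}\ll N^{2-\kappa}$.

Use the notation \eqref{eq:param}. A solution satisfies $2b^\alpha\ge a^\alpha-1$ and $c^\alpha\ge a^{\alpha-1}-1$, so $b\asymp N$ and $\xi\gg1/N$. By parts (i) and (ii) of Lemma~\ref{counts}, we may assume that
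\begin{equation}\label{eq:balanced}
Y\ge N^{15/16},\qquad\eta\ge N^{-9/8}.
\end{equation}
Put $r_0=(\eta/\xi)^{1/2}$, so that $N^{-9/16}\le r_0\le1$.

\textbf{Step 2.} We attach a chart to each solution $(a_0,b_*,c_*,d_*)$ in \eqref{eq:box}. Put
\[
a_*=(b_*^\alpha+c_*^\alpha-d_*^\alpha)^{1/\alpha}=a_0\bigl(1+O(N^{-\alpha})\bigr),\qquad\nu=(c_*/b_*)^\alpha,\qquad r=(d_*/c_*)^{\alpha/2}.
\]
Then $\nu,r\in(0,1]$, $\nu\asymp\xi$ and $r\asymp r_0$. Define linear coordinates $\bx=(X,U,V,Z)$ by
\begin{gather*}
a=a_*X,\qquad d=d_*(X+U),\qquad c=c_*(X+rV),\\
b=b_*\bigl(X+\nu r(rU-V)+\nu r^2Z\bigr).
\end{gather*}
By \eqref{eq:Phi2}, we have $G=-d_*^\alpha X^\alpha\Phi(U/X,V/X,Z/X)$. Hence
\begin{equation}\label{eq:Gg}
|G|\asymp N_2^\alpha|g|\quad\text{on }\cD.
\end{equation}
The integer quadruples form a lattice $\Lambda$ of covolume $P^{-4}$, where
\[
P^4=a_*b_*c_*d_*\nu r^3\asymp Y^4\eta^{3/2}\xi^{-1/2}.
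\]
Using $(\xi\eta)^{1/4}=(Y/N)^\alpha$ and \eqref{eq:balanced}, we obtain
\begin{equation}\label{eq:P}
P^2\asymp Y^{2-\alpha}N_2^\alpha,\qquad N^{33/32}\ll P^2\ll r_0N^2.
\end{equation}

Let $c_4>0$ be a small constant. Divide the ranges of $a/N$, $d/a$ and $c/a$ into intervals of lengths $c_4$, $c_4N_2/N$ and $c_4r_0N_1/N$, respectively. This partitions the primitive solutions in \eqref{eq:box} into $O(1/r_0)$ classes. For each non-empty class, use the chart of one of its members, and let $\cS\subset\Lambda$ be the class in these coordinates.

\textbf{Step 3.} We check the hypotheses of Propositions~\ref{isolated} and \ref{crowded} with $J=N^{\kappa'}$. By \eqref{eq:P}, we have $J^{70}\le P$. The first two conditions in \eqref{eq:S} hold because $c_4$ is small and $N^{-\alpha}/r_0=o(1)$. For a solution, $b/a$ differs by $O(N^{-\alpha})$ from its value on the surface $G=0$ with the same $d/a$ and $c/a$. Therefore
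\[
g(\bx)\ll N^{-\alpha}/\eta=N_2^{-\alpha}\asymp Y^{2-\alpha}\delta=o(J^{-70}\delta),
\]
by \eqref{eq:balanced} and the choice of $\kappa'$. This is the third condition.

To check \eqref{eq:noline} at $\bx\in\cS$, consider the chart attached to the corresponding solution $(a,b,c,d)$ itself. Its parameter $r'$ satisfies $1-r'^2=1-(d/c)^\alpha\gg1/N$, because $d<c$ are integers. The two charts differ by translations and dilations of $u$ and $v$, a dilation of $z$, and the addition to $z$ of an affine function of $(u,v)$. All three dilation factors are $\asymp1$. In the $(u,v)$-plane, the origin of the new chart is at distance $O(N^{-\alpha}/r_0)=o(1/N)$ from $p(\bx)$. Lemma~\ref{line1} in the new chart thus gives
\[
|\partial_\be^2f(p(\bx))|+|\partial_\be^3f(p(\bx))|\gg1/N
\]
for every unit vector $\be$. Since $\kappa'<1/32$, we have $J\delta=o(1/N)$ by \eqref{eq:P}, and \eqref{eq:noline} follows.

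\textbf{Step 4.} The two propositions give
\[
\#\cS\ll(P^2+\cN\log N)/J.
\]
By \eqref{eq:P}, the sum of $P^2$ over the $O(1/r_0)$ classes is $O(N^2)$. A point counted by $\cN$ is an integer quadruple with $a,b\asymp N$, $c\asymp N_1$ and $d\asymp N_2$. By \eqref{eq:Gg} and \eqref{eq:P}, it satisfies $G\ll Y^{\alpha-2}\le N^{\alpha-2}$. It is counted for only $O(1)$ classes, since its ratio $c/a$ must be within $O(r_0N_1/N)$ of the ratios in the class. By Lemma~\ref{counts}(iii), the sum of $\cN$ over all classes is $O(N^{2+\eps})$. The number of primitive solutions in \eqref{eq:box} is therefore $O(N^{2-\kappa'+\eps})$, as required.
\end{proof}

\section{Proof of Theorem~$\ref{main2}$}\label{sec:main2}

\begin{proof}[Proof of Theorem~$\ref{main2}$]
Let $1<\alpha<2$ and $N\ge2$. Put
\[
T(\theta)=\sum_{n\le N}e(\theta\fl{n^\alpha}),\qquad S(t)=\sum_{n\le N}e(tn^\alpha),\qquad I(t)=\int_0^Ne(tx^\alpha)\,dx.
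\]
With norms taken on $[-1/2,1/2]$, we have $\cE_\alpha(N)=\|T\|_4^4$. Summing Lemma~\ref{mean} over dyadic ranges of $n$ gives
\begin{equation}\label{eq:Smean}
\frac1\tau\int_\tau^{2\tau}|S(t)|^4dt\ll N^{2+\eps}+\tau^{-4/\alpha}\qquad(\tau>0).
\end{equation}
For $j\ne0$, put $\gamma_j=\min\{|j|^{-1},Nj^{-2}\}$. By \eqref{eq:Smean} and H\"older's inequality on dyadic ranges of $j$,
\begin{equation}\label{eq:shift}
\sum_{j\ne0}\gamma_j\|S(\cdot+j)\|_4\ll N^{1/2+\eps}.
\end{equation}

We first remove the floor function. Put
\[
w(x)=\max\{0,1-N\operatorname{dist}(x,\mathbb Z)\},\qquad\phi_\theta(x)=(1-w(x))\,e\bigl(-\theta(x-\fl x)\bigr).
\]
For $|\theta|\le1/2$, both functions are continuous and periodic. They have variation $O(1)$ on a period, and their derivatives have variation $O(N)$. Their Fourier coefficients at $j\ne0$ are therefore $O(\gamma_j)$. Also, $\hat w(0)=1/N$ and $|\hat\phi_\theta(0)|\le1$. Now
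\[
T(\theta)=\sum_j\hat\phi_\theta(j)S(\theta+j)+T_1(\theta),\qquad T_1(\theta)=\sum_{n\le N}w(n^\alpha)e(\theta\fl{n^\alpha}).
\]
By orthogonality, \eqref{eq:Fejer} with $\Delta=2$, and \eqref{eq:shift},
\[
\|T_1\|_4\ll\Bigl\|\sum_j\hat w(j)S(\cdot+j)\Bigr\|_4\ll N^{1/2+\eps}.
\]
Thus $|T|\le|S|+R$ for a function $R$ with $\|R\|_4\ll N^{1/2+\eps}$.

Put $\theta_0=\min\{N^{1-\alpha},N^{-1/2}\}/4$, and note that $\theta_0^{1-4/\alpha}\ll N^{3/2}$. From \eqref{eq:Smean}, we get
\[
\int_{\theta_0<|\theta|\le1/2}|T(\theta)|^4d\theta\ll N^{2+\eps}+\theta_0^{1-4/\alpha}\ll N^{2+\eps}.
\]

For $|\theta|\le\theta_0$, the derivative of $\theta x^\alpha$ on $[0,N]$ is monotone and at most $1/2$ in absolute value. So $S(\theta)=I(\theta)+O(1)$ by \cite[Lemma~4.8]{Titchmarsh}, and hence $T(\theta)=I(\theta)+O(1+|\theta|N)$. Since $I(\theta)\ll\min\{N,|\theta|^{-1/\alpha}\}$,
\begin{align*}
\int_{|\theta|\le\theta_0}\bigl(|T|^4-|I|^4\bigr)\,d\theta
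&\ll\int_{|\theta|\le\theta_0}\bigl(|I|^3(1+|\theta|N)+(1+|\theta|N)^4\bigr)\,d\theta\\
&\ll N^{3-\alpha}+N^2\int_0^1\theta^{1-2/\alpha}d\theta+N^4\theta_0^5\ll N^2.
\end{align*}
Extending the integral of $|I|^4$ to $\mathbb R$ changes it by $O(\theta_0^{1-4/\alpha})$. By a change of variables, the complete integral equals $C_\alpha N^{4-\alpha}$. This proves the theorem.
\end{proof}

\end{document}
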